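\documentclass[reqno]{amsart}
\numberwithin{equation}{section}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dperf}{\mathsf{D}^{\mathrm{perf}}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}

\title{Auslander's theorem fails for proxy smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

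\begin{abstract}
\noindent We construct, over any field, an artinian local algebra which is not a complete intersection although all of its cyclic modules are proxy small. This disproves the prediction of Briggs, Grifo, and Pollitz that complete intersections are detected by their artinian hypersurface quotients. We also show that the prediction is correct for standard graded algebras over an algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}

When a property of a ring is expressed as a condition on all of its modules, one would like to know how few of them need to be inspected. The model answer dates from 1955, when Auslander showed that global dimension can be computed on cyclic modules \cite{Aus}. For a commutative noetherian local ring $R$ a single cyclic module, the residue field, already decides whether $R$ is regular.

This note asks the same question about complete intersections. Here finite projective dimension is replaced by \emph{proxy smallness}: one requires that the thick subcategory generated by a complex contain a perfect complex with the same support. Dwyer, Greenlees, and Iyengar showed that over a complete intersection every object of $\Db(R)$ is proxy small \cite{DGI}, and Pollitz proved the converse \cite{Pol}. His witnesses are complexes, and Briggs, Grifo, and Pollitz went on to look for witnesses among modules \cite{BGP}. If the residue field is infinite and $R$ has what they call large enough cohomological support, they find a quotient of $R$ which is an artinian hypersurface and is not proxy small. In their introduction they state the expectation that such quotients characterise complete intersections among all local rings, and record this as open. We show that it is false, even if arbitrary quotients of $R$ are allowed.

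\begin{thm*}[Corollary~\ref{cor:main}]
Let $k$ be any field and let $\mfa$ be the ideal of maximal minors of
\[
\begin{pmatrix}
x&y&0&0&0&0&z\\
0&x&y&0&0&0&0\\
0&0&x&y&0&0&0\\
0&0&0&x&y&0&0\\
0&0&0&0&x&y&0\\
z&0&0&0&0&x&y
\end{pmatrix}.
\]
The artinian local ring
\[
R = k[x,y,z]_{(x,y,z)}/(\mfa,\ x^2+y^3+z^5)
\]
is not a complete intersection, and every cyclic $R$-module is proxy small.
\end{thm*}

When $k$ is infinite the embedding dimension is as small as possible. The word cyclic cannot be relaxed for this ring, since it has a module with two generators which is not proxy small. The inhomogeneity is also needed, at least when $k$ is algebraically closed.

\begin{thm*}[Theorem~\ref{thm:graded}]
Let $R$ be the local ring at the irrelevant ideal of a standard graded algebra over an algebraically closed field $k$. Then $R$ is a complete intersection if and only if every quotient of $R$ of the form $k[t]/(t^d)$ is proxy small.
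\end{thm*}

This was known for the rings covered by \cite{BGP}, such as those whose equations all have the same degree. Over $\mathbb{R}$ it fails for an algebra of dimension $12$ as a vector space (Example~\ref{ex:real}).

The cone arguments of Section~\ref{sec:tests} are in the style of the work of Gratz and Stevenson on distributive lattices of thick subcategories \cite[Theorem~5.1]{GS}. They take the cone of an arrow in the quiver of an algebra and test it against the corresponding module of length two. On the thick subcategory generated by the cone this test vanishes, which forces a connecting map to be invertible, and one further vanishing then makes everything zero. We use a similar step for the Koszul homology algebra of a cyclic module $A$, with the Verdier quotient by $\thick(A)$ as the test. The outcome is a criterion for $A$ to build the residue field (Theorem~\ref{thm:build}), and our ring is designed so that the criterion applies to all of its proper quotients.

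\section{Notation}

Rings are commutative and noetherian, and gradings on complexes are homological. For a ring or dg algebra $R$ we write $\Db(R)$ for the derived category of dg modules with finitely generated homology, $\Dperf(R)$ for the perfect ones, and $\thick_R(M)$ for the thick subcategory generated by $M$. An object $M$ of $\Db(R)$ is \emph{proxy small} if $\thick_R(M)$ contains a perfect complex whose support is that of $M$. In particular, a module $M$ over an artinian local ring $R$ is proxy small as soon as $R\in\thick_R(M)$.

Throughout, $Q$ is a regular local ring with maximal ideal $\mfn$ and residue field $k$. We let $K$ be the Koszul complex on a minimal generating set of $\mfn$. For a quotient $A$ of $Q$ we put $K^A = K\otimes_Q A$, a dg algebra whose homology is the graded algebra $\Tor^Q(A,k)$.

\section{Tests for graded algebras}\label{sec:tests}

In this section $H$ is a finite dimensional, non-negatively graded, graded-commutative $k$-algebra with $H_0=k$ and augmentation ideal $H_+$. We regard $H$ and its graded modules as having zero differential, so that short exact sequences of graded modules give triangles in $\Db(H)$.

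A \emph{test} is an exact functor $\Phi$ from $\Db(H)$ to some triangulated category such that $\Phi(H)=0$. Every test inverts the connecting map $\delta\colon k\to \Sigma H_+$ of the sequence $0\to H_+\to H\to k\to 0$.

An \emph{arrow} of degree $i$ is a non-zero map of graded modules $\zeta\colon H_+\to\Sigma^i k$. Thus the arrows of degree one are the non-zero linear forms on $H_1$. An arrow determines a module $M_\zeta = H/\ker\zeta$ of length two, and an extension
\[
0\to \Sigma^i k\to M_\zeta\to k\to 0
\]
whose connecting map is $\delta_\zeta=\Sigma\zeta\circ\delta$. So for a test $\Phi$ the conditions $\Phi(\zeta)=0$ and $\Phi(\delta_\zeta)=0$ are equivalent. When they hold we say that $\Phi$ \emph{kills} $\zeta$.

We need three results saying that a test cannot afford to kill arrows. The first is close in spirit to the study of decomposable maximal ideals in \cite{NT}.

\begin{lem}\label{lem:socle}
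Suppose there is a homogeneous $u\in H_+$ with $H_+u=0$ and $u\notin H_+^2$. If a test $\Phi$ kills an arrow $\zeta$ of degree one then $\Phi(k)=0$.
\end{lem}
\begin{proof}
Choose a finitely generated graded free module $P$ mapping onto $H_+$, and lift $\zeta$ to a map of exact sequences
\[
\begin{tikzcd}
0\arrow[r] & N\arrow[r]\arrow[d,"\zeta'"] & P\arrow[r]\arrow[d,"\pi"] & H_+\arrow[r]\arrow[d,"\zeta"] & 0\\
0\arrow[r] & \Sigma H_+\arrow[r] & \Sigma H\arrow[r] & \Sigma k\arrow[r] & 0.
\end{tikzcd}
\]
Both middle terms are annihilated by $\Phi$. Hence both connecting maps become invertible, and $\Phi(\zeta)=0$ gives $\Phi(\zeta')=0$.

Pick $g\in P_1$ such that $\pi(g)$ is the generator of $\Sigma H$, and let $i$ be the degree of $u$. Since $uH_+=0$, the element $ug$ lies in $N$ and is annihilated by $H_+$. It therefore defines a map $\Sigma^{i+1}k\to N$, and $\zeta'(ug)=\pm u$. Since $u\notin H_+^2$ there is an arrow $\upsilon$ with $\upsilon(u)=1$. The composite
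\[
\Sigma^{i+1}k\longrightarrow N\xrightarrow{\ \zeta'\ }\Sigma H_+\xrightarrow{\ \Sigma\upsilon\ }\Sigma^{i+1}k
\]
is an isomorphism which $\Phi$ sends to zero.
\end{proof}

\begin{lem}\label{lem:duality}
Suppose that $H$ is concentrated in degrees $0$ to $3$, where it has dimensions $1,r,r,1$ with $r\geq 2$, that $H_1^2=0$, and that multiplication $H_1\times H_2\to H_3$ is a perfect pairing. If a test $\Phi$ kills an arrow $\zeta$ of degree one then $\Phi(k)=0$.
\end{lem}
\begin{proof}
Choose bases $e_1,\ldots,e_r$ of $H_1$ and $f_1,\ldots,f_r$ of $H_2$, and a generator $g$ of $H_3$, so that $e_if_j=\delta_{ij}g$ and $\zeta$ is the coordinate function of $e_1$. Below $b$ and $c$ run through the $e_i$ and $f_i$. We write $b\mapsto\bar b$ for the involution exchanging $e_i$ with $f_i$, and $b^*$ for the arrow given by the coordinate function of $b$.

The module $H_+/kg$ is the direct sum of the simple modules $kb$, so there is a triangle
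\[
\Phi(kg)\longrightarrow\Phi(H_+)\xrightarrow{\ \alpha\ }\bigoplus_b\Phi(kb)\xrightarrow{\ \beta\ }\Sigma\Phi(kg).
\]
The component $\alpha_b$ is $\Phi(b^*)$. The component $\beta_b$ comes from the extension
\[
0\to kg\to Hb\to kb\to 0,
\]
and $Hb$ is a shift of $M_{\bar b^*}$. As $\Phi(\delta)$ is invertible, $\beta_b$ agrees with a shift of $\alpha_{\bar b}$ up to isomorphisms of the source and target.

We claim that if $\alpha_b=0$, then $\alpha_{\bar b}$ is invertible and $\alpha_c=0$ for every $c\neq\bar b$. First, the projection onto $\Phi(kb)$ factors through $\beta$. So $\beta_b$ is a split monomorphism, and hence so is $\alpha_{\bar b}$. Second, $\beta_{\bar b}=0$, so the inclusion of $\Phi(k\bar b)$ has the form $\alpha t$. This means that $\alpha_{\bar b}t=1$ and $\alpha_ct=0$ for $c\neq \bar b$. Thus $\alpha_{\bar b}$ and $t$ are invertible and the claim follows.

By hypothesis $\alpha_{e_1}=0$, so the claim gives $\alpha_{e_2}=0$ and $\alpha_{f_2}=0$. Applied to $e_2$ it shows that $\alpha_{f_2}$ is invertible. Hence $\Phi(kf_2)=0$.
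\end{proof}

\begin{lem}\label{lem:exterior}
Suppose that $H=\Lambda(e)\otimes_k C$, where $\Lambda(e)$ is the exterior algebra on a generator of degree one, and let $\chi$ be the arrow with $\chi(e)=1$ and $\chi(C_1)=0$. If a test $\Phi$ kills $\chi$, then its composite with restriction along $H\to H/eH=C$ is a test for $C$. This test kills an arrow of degree one of $C$ provided that $\Phi$ kills the extension of that arrow by $e\mapsto 0$.
\end{lem}
\begin{proof}
For a finite dimensional graded $C$-module $N$, the exact sequence of $H$-modules
\[
0\to\Sigma N\to\Lambda(e)\otimes_k N\to N\to 0
\]
gives a map $\theta_N\colon\Phi(N)\to\Sigma^2\Phi(N)$ which is natural in $N$. For $N=k$ the middle term is $M_\chi$, so $\theta_N=0$ whenever $N$ is a shift of $k$.

Suppose $0\to N'\to N\to N''\to 0$ is exact, with $\theta_{N'}^a=0$ and $\theta_{N''}^b=0$. By naturality $\theta_N^b$ factors through a shift of $\Phi(N')\to\Phi(N)$, and so $\theta_N^{a+b}=0$. By induction on length every $\theta_N$ is nilpotent. On the other hand $\theta_C$ is invertible, because in this case the middle term is $H$. Thus $\Phi(C)=0$.

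The last assertion holds because the two arrows define the same extension of $H$-modules.
\end{proof}

\section{Generation by artinian quotients}

Now suppose that $Q$ has dimension three. We fix ideals $\mfa\subseteq J\subseteq\mfn$ such that $A=Q/J$ is artinian, and we set
\[
B=Q/\mfa \qquad\text{and}\qquad H=\Tor^Q(A,k).
\]
The surjection $B\to A$ induces a map of algebras $\Tor^Q(B,k)\to H$. We denote its image in degree $i$ by $Z_i$. Under the identification $H_1=J/\mfn J$ the subspace $Z_1$ is the image of $\mfa$.

We first produce a test which kills some arrows.

\begin{prop}\label{prop:test}
There is a test $\Phi$ for $H$ with the following properties:
\begin{itemize}
\item[(1)] $\Phi(k)=0$ if and only if $k\in\thick_B(A)$;
\item[(2)] $\Phi$ kills every arrow of degree one which vanishes on $Z_1$.
\end{itemize}
\end{prop}
\begin{proof}
The minimal $Q$-free resolution $F$ of $A$ has length three, so it carries the structure of a graded-commutative dg algebra \cite[Proposition~1.3]{BE}. Hence there are quasi-isomorphisms of dg algebras
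\[
K^A\longleftarrow K\otimes_QF\longrightarrow k\otimes_QF=H.
\]
They induce an equivalence $\Db(H)\cong\Db(K^A)$. Following it by restriction along $B\to K^A$ gives an exact functor $U\colon\Db(H)\to\Db(B)$ which preserves homology and satisfies $U(H)\cong K^A$ and $U(k)\cong k$. Let $\Phi$ be the composite of $U$ with the quotient functor to $\Db(B)/\thick_B(A)$. It is a test since $K^A\in\thick_B(A)$, and (1) is immediate.

Let $\zeta$ be an arrow as in (2) and consider the composite
\[
w\colon K^B\longrightarrow K^A\cong U(H)\longrightarrow U(M_\zeta)
\]
in $\Db(B)$. It is an isomorphism on homology in degree $0$ and it vanishes on homology in degree $1$. The target has no homology above degree $1$, so a map to it from the truncation $\tau_{\geq1}K^B$ is determined by its effect on homology in degree $1$. Thus $w$ vanishes on $\tau_{\geq1}K^B$, and so it factors through $K^B\to k$. The resulting map $k\to U(M_\zeta)$ is an isomorphism on homology in degree $0$. Therefore $U(M_\zeta)\to U(k)$ is a split epimorphism and $U(\delta_\zeta)=0$.
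\end{proof}

To exploit this we use the classification of the algebras $H$, due to Weyman \cite{Wey} and to Avramov, Kustin, and Miller \cite[Theorem~2.1]{AKM}. It states that if $J\subseteq\mfn^2$ then there are bases $\{e_i\}$, $\{f_i\}$, and $\{g_i\}$ of $H_1$, $H_2$, and $H_3$ for which one of the following holds. In all but the first case, products of basis elements not determined by the list and by graded commutativity are zero.
\begin{itemize}
\item[$\mathbf{C}$:] $H$ is the exterior algebra on $e_1,e_2,e_3$;
\item[$\mathbf{T}$:] $e_2e_3=f_1$, $e_3e_1=f_2$, and $e_1e_2=f_3$;
\item[$\mathbf{B}$:] $e_1e_2=f_3$ and $e_1f_1=e_2f_2=g_1$;
\item[$\mathbf{G}(r)$:] $e_if_i=g_1$ for $1\leq i\leq r$, where $r\geq2$;
\item[$\mathbf{H}(p,q)$:] $e_{p+1}e_i=f_i$ for $1\leq i\leq p$, and $e_{p+1}f_{p+j}=g_j$ for $1\leq j\leq q$.
\end{itemize}

\begin{lem}\label{lem:cases}
For any $J$ as above at least one of the following is true:
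\begin{itemize}
\item[(a)] $H$ satisfies the hypothesis of Lemma~\ref{lem:socle};
\item[(b)] $H$ satisfies the hypothesis of Lemma~\ref{lem:duality};
\item[(c)] $H$ is an exterior algebra on three generators of degree one;
\item[(d)] $H=\Lambda(e)\otimes_k(k\oplus Y)$, where $Y=Y_1\oplus Y_2$ and $Y^2=0$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose first that $J\subseteq\mfn^2$. Class $\mathbf{C}$ is case (c). In the other classes, a basis element which does not occur in the multiplication table can serve as $u$ in Lemma~\ref{lem:socle}. Since $\dim H_1\geq3$ and $H_3\neq0$ there is such an element in class $\mathbf{T}$, namely $g_1$, and in class $\mathbf{B}$, namely $e_3$. If there is none, then class $\mathbf{G}(r)$ gives (b) and class $\mathbf{H}(p,q)$ gives (d) with $e=e_{p+1}$.

If $J$ contains an element $x\in\mfn\setminus\mfn^2$, then $H=\Lambda(e)\otimes_k C$ with $C=\Tor^{Q/(x)}(A,k)$. When $J/(x)$ has two generators $C$ is an exterior algebra and we are in case (c). Otherwise the Hilbert--Burch resolution shows that $C_+^2=0$, and we are in case (d).
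\end{proof}

\begin{thm}\label{thm:build}
Assume that $\pd_QB\leq2$ and that
\begin{itemize}
\item[(1)] the ideal $J/\mfa$ of $B$ is not principal;
\item[(2)] either $Z_1=0$ or $Z_2\not\subseteq H_1^2$.
\end{itemize}
Then $k\in\thick_B(A)$.
\end{thm}
\begin{proof}
Let $\Phi$ be the test of Proposition~\ref{prop:test}. We must show that $\Phi(k)=0$. Write $W$ for the space of linear forms on $H_1$ which vanish on $Z_1$, so that $\Phi$ kills every non-zero element of $W$. This space is dual to $J/(\mfa+\mfn J)$, and so $\dim W\geq2$ by (1). We go through the cases of Lemma~\ref{lem:cases}. In cases (a) and (b) we are done by Lemmas~\ref{lem:socle} and \ref{lem:duality}.

In case (c) we have $H_2=H_1^2$, so (2) forces $Z_1=0$. Thus $\Phi$ kills every arrow of degree one, and three applications of Lemma~\ref{lem:exterior} give $\Phi(k)=0$.

In case (d) we claim that $Z_1\subseteq Y_1$. If not, $Z_1$ contains an element $e'=e+y$ with $y\in Y_1$. Since $\Tor_3^Q(B,k)=0$ we have $e'Z_2=0$. Now $H_2=Y_2\oplus eY_1$, and the kernel of multiplication by $e'$ on this space is $eY_1$. So $Z_2\subseteq H_1^2$ while $Z_1\neq0$, which contradicts (2).

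It follows that the arrow $\chi$ of Lemma~\ref{lem:exterior} lies in $W$. Because $\dim W\geq2$, there is also a non-zero $\zeta\in W$ with $\zeta(e)=0$. By Lemma~\ref{lem:exterior} we obtain a test for $k\oplus Y$ which kills an arrow of degree one. Lemma~\ref{lem:socle} applies to this algebra, and so $\Phi(k)=0$.
\end{proof}

\section{An application to proxy smallness}\label{sec:example}

Let $k$ be a field and take $Q=k[x,y,z]_{(x,y,z)}$. For $n\geq3$ let $\phi$ be the matrix with rows indexed by $1,\ldots,n$ and columns indexed by $0,\ldots,n$, whose non-zero entries are
\[
\phi_{j,j-1}=x \quad\text{and}\quad \phi_{j,j}=y \quad\text{for } 1\leq j\leq n, \qquad\qquad \phi_{1,n}=\phi_{n,0}=z.
\]
Let $\Delta_0,\ldots,\Delta_n$ be its signed maximal minors, so that $\sum_i\phi_{ji}\Delta_i=0$ for each $j$. Let $\mfa\subseteq\mfn^n$ be the ideal they generate and put $B=Q/\mfa$.

Modulo $z$ the minors are, up to sign, the monomials $x^iy^{n-i}$. Hence $\mfa$ has height two and needs $n+1$ generators. By the Hilbert--Burch theorem $B$ is Cohen--Macaulay of dimension one, with $\pd_QB=2$. It is not a complete intersection. The two entries equal to $z$ are there for the sake of the next lemma.

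\begin{lem}\label{lem:rank}
For every non-zero $u=(u_0,\ldots,u_n)\in k^{n+1}$ the entries of $\phi u$ span a space of linear forms of dimension at least two.
\end{lem}
\begin{proof}
We have $\phi u=xa+yb+zc$, where
\[
a=(u_0,\ldots,u_{n-1}),\qquad b=(u_1,\ldots,u_n),\qquad c=(u_n,0,\ldots,0,u_0).
\]
We must show that two of these vectors are linearly independent. If $a=0$ then $u_n\neq0$, and $b$ and $c$ are independent. Otherwise, suppose that $b=\lambda a$ and $c=\mu a$. Then $u_i=\lambda^iu_0$ and $u_0\neq0$. The first two coordinates of $c=\mu a$ give $\mu=\lambda^n$ and $\mu\lambda=0$, so $\mu=0$. This is impossible as $c\neq0$.
\end{proof}

By a \emph{smooth curve} we mean an ideal $\mfp$ of $Q$ generated by two members of a regular system of parameters. Then $Q/\mfp$ is a discrete valuation ring.

\begin{thm}\label{thm:main}
Let $q\in\mfn^2\setminus\mfn^3$ be a non-zero-divisor on $B$ such that $q\notin\mfp+\mfn^n$ for every smooth curve $\mfp$. Then $R=B/(q)$ is an artinian local ring which is not a complete intersection, and $R\in\thick_R(A)$ for every non-zero cyclic $R$-module $A$.
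\end{thm}
\begin{proof}
The first assertion holds because $q$ is regular on $B$, which has dimension one and is not a complete intersection. Write $A=Q/J$. If $A=R$ there is nothing to prove, so assume that $J$ strictly contains $\mfa+(q)$. We check the two conditions of Theorem~\ref{thm:build}.

Suppose that $J=\mfa+(g)$. Then $q\equiv gw$ modulo $\mfa$, and $w$ is not a unit since $J\neq\mfa+(q)$. As $q\notin\mfn^3$ and $\mfa\subseteq\mfn^3$ we must have $g\notin\mfn^2$. So $g$ lies in some smooth curve $\mfp$, and then $q\in\mfp+\mfn^n$. This is excluded, so (1) holds.

For (2) we assume that $Z_1\neq0$ and $Z_2\subseteq H_1^2$, and seek a contradiction. Let $g_1,\ldots,g_m$ be minimal generators of $J$ and let $N\subseteq\mfn Q^m$ be the module of relations among them. Then $H_2=N/\mfn N$, and $H_1^2$ is spanned by the classes of the Koszul relations. So a relation whose class lies in $H_1^2$ has all of its coordinates in $J+\mfn^2$. Write $\Delta_i=\sum_l u_{il}g_l$. The $j$th row of $\phi$ gives a relation
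\[
\Bigl(\sum_i\phi_{ji}u_{i1},\ \ldots,\ \sum_i\phi_{ji}u_{im}\Bigr)\in N
\]
whose class lies in $Z_2$, and hence in $H_1^2$. Because $Z_1\neq0$ there is an index $l$ such that the residues of $u_{0l},\ldots,u_{nl}$ form a non-zero vector $u\in k^{n+1}$. Looking at the $l$th coordinates, we find that every entry of $\phi u$ lies in $J+\mfn^2$. By Lemma~\ref{lem:rank} the ideal $J$ contains a smooth curve $\mfp$. It also contains $q$, which has valuation at most $n-1$ in $Q/\mfp$. So $\mfn^{n-1}\subseteq J$ and
\[
\mfa\subseteq\mfn^n\subseteq\mfn J.
\]
This says that $Z_1=0$, which is the desired contradiction.

Theorem~\ref{thm:build} now gives $k\in\thick_B(A)$. Since $R$ has finite length over $B$, we get $R\in\thick_B(A)$. It remains to pass from $B$ to $R$, for which we use a standard device (compare \cite[Section~9]{DGI} and \cite{BILP}). Applying $R\Lotimes_B-$ yields
\[
R\oplus\Sigma R\cong R\Lotimes_BR\in\thick_R(R\Lotimes_BA).
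\]
The complex $R\Lotimes_BA$ has only two non-zero homology modules, both isomorphic to $A$, so it lies in $\thick_R(A)$. Therefore $R\in\thick_R(A)$.
\end{proof}

All that is left is to find a surface singularity which stays far from every smooth curve.

\begin{cor}\label{cor:main}
Let $k$ be any field, and take $n=6$ and $q=x^2+y^3+z^5$. Then $R=B/(q)$ is an artinian local ring which is not a complete intersection, and every cyclic $R$-module is proxy small.
\end{cor}
\begin{proof}
The associated primes of $B$ are homogeneous and non-maximal. A homogeneous prime containing $q$ contains each of $x^2$, $y^3$, and $z^5$. So $q$ is a non-zero-divisor on $B$.

Let $\mfp$ be a smooth curve and let $v$ be the valuation of $Q/\mfp$. One of $x,y,z$ has valuation $1$, so the minimum of $2v(x)$, $3v(y)$, and $5v(z)$ is at most $5$. No positive integer less than $6$ is divisible by two of $2$, $3$, and $5$, so this minimum is attained only once. Hence $v(q)\leq5$, that is $q\notin\mfp+\mfn^6$, and Theorem~\ref{thm:main} applies.
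\end{proof}

\begin{ex}\label{ex:real}
Take $k=\mathbb{R}$ and $n=3$. The positive definite quadratic forms are not covered by finitely many proper subspaces, so one of them, say $q$, avoids the associated primes of $B$. Such a form has valuation $2$ along every smooth curve. So Theorem~\ref{thm:main} applies to $R=B/(q)$, which is a standard graded algebra with Hilbert series $(1+t)(1+2t+3t^2)$.
\end{ex}

\begin{rem}
There is no counterexample of embedding dimension at most two with infinite residue field. Such a ring is either a complete intersection or has no embedded deformation, and in the latter case it has a hypersurface quotient which is not proxy small by \cite[Example~3.6 and Theorem~3.8]{BGP}.
\end{rem}

\section{Aside I: Homogeneous rings}

So far we have shown that certain tests must be trivial. One can also argue in the same direction as \cite{GS}, and use a non-trivial test to separate a cone from the perfect complexes. The obstruction in the next lemma is the one used in \cite{Pol} and \cite{BGP}, where it is phrased in terms of support varieties. In this section $Q$ may have any dimension.

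\begin{lem}\label{lem:cone}
Let $R=Q/I$ and let $f\in I$ satisfy $\pd_{Q/(f)}R=\infty$. Let $V$ be a non-zero finitely generated $Q$-module on which $f$ is injective, and suppose that $IV=fV$. Then the $R$-module $M=V/fV$ satisfies $\thick_R(M)\cap\Dperf(R)=0$. In particular it is not proxy small.
\end{lem}
\begin{proof}
The module $M$ is the cone of $f$ on $V$, so $M\cong Q/(f)\Lotimes_QV$. As $Q$ is regular, $M$ is perfect over $Q/(f)$. Hence so is every object of $\thick_R(M)$.

By the theorem of Hopkins and Neeman \cite{Hop,Nee}, a perfect complex builds every perfect complex whose support is contained in its own. So if $\thick_R(M)$ contained a non-zero perfect complex it would contain $K^R$. But $K^R\Lotimes_{Q/(f)}k$ is a finite sum of shifts of $R\Lotimes_{Q/(f)}k$, which has unbounded homology. So $K^R$ is not perfect over $Q/(f)$.
\end{proof}

We also need the following result of Avramov \cite[Section~3]{Avr}; see also \cite[Theorem~2.5]{AB}. Suppose that $Q$ contains its residue field $k$, which is algebraically closed. Let $f_1,\ldots,f_h\in\mfn^2$ be a regular sequence and $N$ a finitely generated module over $C=Q/(f_1,\ldots,f_h)$. Writing $f_a=\sum a_if_i$, the set
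\[
\mathcal{V}(N)=\{a\in k^h\mid \pd_{Q/(f_a)}N=\infty\}\cup\{0\}
\]
is Zariski closed, and it is $\{0\}$ if and only if $\pd_CN<\infty$.

\begin{thm}\label{thm:graded}
Let $R$ be the local ring at the irrelevant ideal of a standard graded algebra over an algebraically closed field $k$. The following are equivalent:
\begin{itemize}
\item[(1)] $R$ is a complete intersection;
\item[(2)] every cyclic $R$-module is proxy small;
\item[(3)] every quotient of $R$ of the form $k[t]/(t^d)$ is proxy small.
\end{itemize}
\end{thm}
\begin{proof}
By \cite[Section~9]{DGI} condition (1) implies (2), and (3) is a special case of (2). So suppose that $R$ is not a complete intersection. Present the graded algebra as $S/I$, where $S=k[x_1,\ldots,x_e]$ and $I$ is generated by forms of degree at least two. Let $Q$ be the local ring of $S$ at the origin and $h$ the height of $I$.

Let $h_d$ be the height of the ideal generated by the degree $d$ component $I_d$. The radical of this ideal contains $I_j$ for all $j\leq d$, so the $h_d$ increase to $h$. By prime avoidance there is a regular sequence $f_1,\ldots,f_h$ with $f_i\in I_d$ whenever $h_{d-1}<i\leq h_d$. Let $d_i$ be the degree of $f_i$ and put $C=Q/(f_1,\ldots,f_h)$. The kernel of $C\to R$ is non-zero and consists of zero-divisors. By a theorem of Auslander and Buchsbaum such an ideal has infinite projective dimension, so $\mathcal{V}(R)\neq\{0\}$.

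The set $\mathcal{V}(R)$ is stable under scalars. It is also stable under $(a_i)\mapsto(\lambda^{d_i}a_i)$ for $\lambda\neq0$, because rescaling the variables preserves $I$. Take a non-zero $a\in\mathcal{V}(R)$ and let $d$ be the least $d_i$ with $a_i\neq0$. Then $(\lambda^{d_i-d}a_i)$ lies in $\mathcal{V}(R)$ for all $\lambda\neq0$, and so also for $\lambda=0$. This gives a non-zero linear combination $f$ of the $f_i$ of degree $d$ such that $\pd_{Q/(f)}R=\infty$.

The sequence $f_1,\ldots,f_{h_{d-1}},f$ is again regular. Choose a prime $\mfp$ of $S$ of height $h_{d-1}$ containing $I_{d-1}$. It contains $I_j$ for every $j<d$, and in particular $f_1,\ldots,f_{h_{d-1}}$, so it does not contain $f$. By the Nullstellensatz there is a point $p\in k^e$ at which $\mfp$ vanishes and $f$ does not. The surjection from $Q$ to $V=k[t]_{(t)}$ given by $x_i\mapsto p_it$ then satisfies $IV=fV=(t^d)$. By Lemma~\ref{lem:cone} the quotient $k[t]/(t^d)$ of $R$ is not proxy small.
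\end{proof}

\section{Aside II: Two generators}

Briggs, Grifo, and Pollitz also consider the weaker statement in which all modules of finite length are allowed as witnesses. The ring of Corollary~\ref{cor:main} is consistent with that statement. Its defining surface contains no smooth curve, but it does contain a cusp.

\begin{prop}\label{prop:two}
The ring $R$ of Corollary~\ref{cor:main} has a module with two generators which is not proxy small.
\end{prop}
\begin{proof}
Map $Q$ to $V=k[t]_{(t)}$ by $x\mapsto t^3$, $y\mapsto-t^2$, and $z\mapsto0$. Then $V$ is generated over $Q$ by $1$ and $t$. The element $q$ maps to zero, and $\Delta_i$ maps to $\pm t^{12+i}$. So for $I=\mfa+(q)$ and $f=\Delta_0$ we have $IV=fV=(t^{12})$.

If $B$ had finite projective dimension over $Q/(f)$, then that dimension would be one by the Auslander--Buchsbaum formula. The ideal $\mfa/(f)$ would then be principal, whereas it needs six generators. As $R$ is the cone of $q$ on $B$ and $q\in\mfn$, it follows that $\pd_{Q/(f)}R=\infty$. By Lemma~\ref{lem:cone} the module $k[t]/(t^{12})$ is not proxy small.
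\end{proof}

\section{???}

Proposition~\ref{prop:two} leaves room for a weak form of Auslander's theorem, in which the witness is only required to have a bounded number of generators.

\begin{qn}
Is there, for each $r$, a local ring which is not a complete intersection but over which all modules with at most $r$ generators are proxy small?
\end{qn}

A natural attempt would be to replace $x^2+y^3+z^5$ by a surface on which every curve has multiplicity greater than $r$. However, the proof of Theorem~\ref{thm:build} depends on the multiplication in $\Tor^Q(A,k)$, and we have no substitute for it when $A$ is not cyclic.

The rings of Section~\ref{sec:example} have Cohen--Macaulay type $n\geq3$, which suggests a second question.

\begin{qn}
Must a Gorenstein local ring whose cyclic modules are all proxy small be a complete intersection?
\end{qn}

A counterexample with infinite residue field would need codimension at least four, again by \cite[Example~3.6 and Theorem~3.8]{BGP}. There Lemma~\ref{lem:cases} is no longer available.

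\end{document}
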